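\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\K}{{\mathbb{K}}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\Dcb}{\Delta^{\mathrm{cb}}}

\title{A short proof that completely coarse maps are $\R$-linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga and Ch\'avez-Dom\'inguez proved that a map $f$ between operator spaces with equi-coarse amplifications and $f(0)=0$ is $\R$-linear. We give a simpler proof. The norms of two $2\times2$ block matrices show that the complete modulus of uniform continuity of an even map satisfies $4\Delta(t)\le\Delta(2t)\le2\Delta(t)$, so it vanishes wherever it is finite. For the even maps $u\mapsto f(z+u)+f(z-u)$, this says that $f$ is additive. The argument also covers maps defined on convex sets.
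\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be the real or the complex field. By a \emph{$\K$-operator space} we mean a closed subspace $X\subseteq B(H)$, with $H$ a Hilbert space over $\K$. Matrices in $M_n(X)$ act on the Hilbert sum $H^n$ and carry the operator norm. Any map $f:X\to Y$ between such spaces, linear or not, has \emph{amplifications} $f_n:M_n(X)\to M_n(Y)$ given by $f_n([x_{ij}])=[f(x_{ij})]$. Following Braga and Sinclair \cite{BS}, one calls $f$ \emph{completely coarse} if a bound on $\n{a-b}$ yields a bound on $\n{f_n(a)-f_n(b)}$ which does not depend on $n$ (see Section \ref{SecPrelim}).

Braga and Ch\'avez-Dom\'inguez discovered that this condition leaves no room for nonlinearity, and later work on the nonlinear geometry of operator spaces has therefore used weaker ones \cite{BCDS,BCD24,CDD}. The purpose of this note is to give a simpler proof of their theorem.

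\begin{theorem}[{\cite[Theorem 1.1]{BCD21}}]\label{ThmMain}
Every completely coarse map $f:X\to Y$ between $\K$-operator spaces with $f(0)=0$ is $\R$-linear.
\end{theorem}

The earlier proofs known to us are the original one and its adaptation to the unit ball in \cite[Section 2]{BCD24}. Both have four steps. First, $f$ is perturbed using a Hahn--Banach functional, which is completely bounded, so that it takes equal values at two chosen points. Second, complete coarseness is upgraded to a bound of the form $C\n{a-b}+C$. Third, this bound is tested on Hadamard matrices of order $2^k$, and letting $k\to\infty$ shows that $f$ preserves midpoints. Fourth, a lemma on Jensen's equation gives linearity.

Our proof rests on one observation: \emph{a completely coarse map which is even is constant} (Proposition \ref{PropEven}). It is proved by comparing the modulus of the map with itself, and additivity of $f$ follows from it by a substitution. No functional, growth estimate, family of Hadamard matrices or limit in the matrix size is needed. What remains of the fourth step is the classical remark that an additive map which is bounded on a ball is continuous.

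The contrast between a Hadamard matrix and a matrix of ones comes from \cite{BCD21}, where it is illustrated with the even function $|x|$. We use it only in order two; iterating our inequality \eqref{EqUp} would rebuild the Sylvester matrices used there. Inequality \eqref{EqDown} is the two-step case of the familiar ``Lipschitz for large distances'' argument \cite[Proposition 1.11]{BL}. The device of showing that a finite supremum dominates its own double is known from V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{Vaisala} (see also \cite{Nica}). No result from these sources is assumed below.

The same observation gives a short proof of the stronger theorem for the closed unit ball $B_X$ \cite[Theorem 1.3]{BCD24}, which is the second assertion of the next statement.

\begin{theorem}\label{ThmConvex}
Let $X$ and $Y$ be $\K$-operator spaces and let $D\subseteq X$ be convex. Every completely coarse map $f:D\to Y$ preserves convex combinations. If $D=B_X$ and $f(0)=0$, then $f$ extends to an $\R$-linear map $X\to Y$.
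\end{theorem}

\section{Preliminaries}\label{SecPrelim}

From now on $X$ and $Y$ are $\K$-operator spaces. The choice of $\K$ plays no role in the proofs.

\subsection{Nonlinear maps}
For $E\subseteq X$, let $M_n(E)$ be the set of $n\times n$ matrices with entries in $E$. The \emph{complete modulus of uniform continuity} of $f:E\to Y$ is
\[
\Dcb_f(t)=\sup\big\{\n{f_n(a)-f_n(b)} : n\in\N,\ a,b\in M_n(E),\ \n{a-b}\le t\big\},
\]
and $f$ is \emph{completely coarse} when $\Dcb_f(t)<\infty$ for every $t>0$.

\subsection{Two block matrices}
Every bounded operator $a$ on a Hilbert space satisfies
\begin{equation}\label{EqBlocks}
\n{\begin{pmatrix}a&a\\a&-a\end{pmatrix}}\le\sqrt2\n{a}
\qquad\text{and}\qquad
\n{\begin{pmatrix}a&a\\a&a\end{pmatrix}}\ge2\n{a}.
\end{equation}
Indeed, the first matrix sends $(\xi,\eta)$ to $(a(\xi+\eta),a(\xi-\eta))$, so its bound follows from the parallelogram law. The second sends $(\xi,\xi)$ to $2(a\xi,a\xi)$.

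\section{The main result}

We begin with even maps. Only the case $E=X$ is needed for Theorem \ref{ThmMain}.

\begin{proposition}\label{PropEven}
Let $E\subseteq X$ be convex with $E=-E$. If $g:E\to Y$ is completely coarse and $g(-u)=g(u)$ for all $u\in E$, then $g$ is constant.
\end{proposition}

\begin{proof}
Write $\Delta=\Dcb_g$ and let $t>0$. The triangle inequality through the midpoint of two matrices gives
\begin{equation}\label{EqDown}
\Delta(2t)\le2\Delta(t).
\end{equation}
Now take $a,b\in M_n(E)$ with $\n{a-b}\le t$, and put $d=g_n(a)-g_n(b)$. As $g$ is even,
\[
g_{2n}\begin{pmatrix}a&a\\a&-a\end{pmatrix}-g_{2n}\begin{pmatrix}b&b\\b&-b\end{pmatrix}=\begin{pmatrix}d&d\\d&d\end{pmatrix}.
\]
By \eqref{EqBlocks}, the two arguments on the left are within $\sqrt2\,t$ of each other, while the right side has norm at least $2\n{d}$. Taking the supremum over $n$, $a$ and $b$, we get
\begin{equation}\label{EqUp}
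2\Delta(t)\le\Delta(\sqrt2\,t).
\end{equation}
Using \eqref{EqUp} twice and then \eqref{EqDown} yields $4\Delta(t)\le\Delta(2t)\le2\Delta(t)$. Since $\Delta(t)$ is finite, it is zero. As $t$ was arbitrary, $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Given $x,y\in X$, let $z=(x+y)/2$ and
\[
g(u)=f(z+u)+f(z-u),\qquad u\in X.
\]
This map is even. Also $\Dcb_g\le2\Dcb_f$, because the entrywise maps $u\mapsto z\pm u$ preserve distances between matrices. So $g$ is constant by Proposition \ref{PropEven}, and
\[
f(x)+f(y)=g(x-z)=g(z)=f(x+y)+f(0)=f(x+y).
\]
Thus $f$ is additive, and hence $\Q$-linear. If $k\in\N$ and $\n{u}\le1/k$, then $\n{f(u)}=\n{f(ku)}/k\le\Dcb_f(1)/k$. So $f$ is continuous, and therefore $\R$-linear.
\end{proof}

\section{Convex domains}

On a convex set, Proposition \ref{PropEven} gives the midpoint identity, and one more doubling argument gives all convex combinations.

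\begin{proof}[Proof of Theorem \ref{ThmConvex}]
Let $x,y\in D$ and $z=(x+y)/2$. The set $E=\{u\in X: z\pm u\in D\}$ is convex and symmetric, and it contains $0$ and $x-z$. As before, $g(u)=f(z+u)+f(z-u)$ is even and completely coarse on $E$. Hence $g(x-z)=g(0)$, that is, $f(x)+f(y)=2f(z)$. So $f$ preserves midpoints.

For $s\in[0,1]$ set
\[
e(s)=f\big((1-s)x+sy\big)-(1-s)f(x)-sf(y).
\]
Then $e$ preserves midpoints, $e(0)=e(1)=0$, and $m=\sup_s\n{e(s)}$ is at most $2\Dcb_f(\n{x-y})<\infty$. We have $2e(s)=e(2s)$ for $s\le1/2$, and $2e(s)=e(2s-1)$ for $s\ge1/2$. Thus $2m\le m$, so $e=0$, which is the first assertion.

Finally, suppose that $D=B_X$ and $f(0)=0$. Then $f(sx)=sf(x)$ for $s\in[0,1]$ and $x\in B_X$. Hence, for $x\in X$, the vector $F(x)=rf(x/r)$ is the same for all $r>0$ with $r\ge\n{x}$. The map $F:X\to Y$ extends $f$, and it preserves convex combinations because any two points lie in a common ball $rB_X$. Since $F(0)=0$, it is $\R$-linear.
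\end{proof}

\end{document}
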